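\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\title{Exponentially accurate Sigma Delta quantization for images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lyu and Wang showed that an image with $P$ pixels and $s$ jump discontinuities can be recovered from a Sigma Delta quantization of its pixels with error $O(\sqrt s)$. We reduce this error to $O(\sqrt s\,2^{-cP/s})$ for $\sqrt P\le s\ll P$. The exponent is optimal, up to the constant $c$, among all encoders with the same bit budget. One bit per sample suffices, the jumps need not be separated, and the decoder runs in polynomial time. The encoder is a Sigma Delta quantizer that reads each pixel once, in a random order, and then runs for $O(P^2/s^2)$ further steps. The bound holds for each image with high probability over the order. A two-bit variant also keeps the $O(\sqrt s)$ guarantee, and its robustness to inexact sparsity, for every choice of the order. For $N\times N$ images with separated jumps, we improve the full-resolution bound of Lyu and Wang by a factor of $N$ (of $N^2$ in the piecewise linear case) without changing their encoder.
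\end{abstract}

\section{Introduction}
\subsection{Quantization}
A quantizer replaces the real samples of a signal by elements of a finite alphabet, and a decoder estimates the signal from these symbols. In this paper the signal is an image $X\in[0,1]^{N\times N}$ and the samples are its $P=N^2$ pixels. The distortion is $\|\hat X-X\|_F$, where $\hat X$ is the decoded image. As in \cite{LW}, the quantizer should work online, emitting a symbol from a fixed alphabet each time it receives a pixel, and the decoder should run in polynomial time. The alphabet $\mathcal A$ has $2^d$ equally spaced elements with step size $\delta\asymp2^{-d}$.

\subsection{Sigma Delta quantization and noise shaping}
Let $Q_{\mathcal A}$ denote rounding to a nearest element of $\mathcal A$. Rounding every pixel separately gives a distortion of order $\sqrt P\,\delta$. A Sigma Delta ($\Sigma\Delta$) quantizer feeds past rounding errors back. Given an input $y$ and a polynomial $H(z)=1-\sum_{j\ge1}h_jz^j$, it starts from $v_t=0$ for $t<0$ and computes
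\begin{equation}\label{eq:sd}
q_t=Q_{\mathcal A}\Big(y_t+\sum_{j\ge1}h_jv_{t-j}\Big),\qquad
v_t=y_t+\sum_{j\ge1}h_jv_{t-j}-q_t .
\end{equation}
We identify polynomials with their coefficient sequences, so that $y-q=H*v$. The scheme has order $r$ if $(1-z)^r$ divides $H$. In that case $y-q=D^ru$ for a sequence $u$, where $(Du)_t=u_t-u_{t-1}$. If $u$ is bounded, the error is almost orthogonal to slowly varying sequences. For bandlimited functions, this noise shaping effect gives polynomial \cite{DD} and even exponential \cite{G,DGK} accuracy in the oversampling ratio.

\subsection{A short review of earlier work}
Images have edges and are not bandlimited. Lyu and Wang \cite{LW} showed that $\Sigma\Delta$ quantization is still useful for them when paired with a total variation decoder. For an image with $s$ jumps they proved
\begin{equation}\label{eq:LW}
\|\hat X-X\|_F\le C\sqrt s\,\delta
\end{equation}
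with no separation condition \cite[Theorems 3.1 and 3.5]{LW}. They obtained a smaller error when the jumps in each column are well separated \cite[Theorem 3.7]{LW}. To our knowledge these are still the best bounds for this problem. Later work on $\Sigma\Delta$ halftoning \cite{KV,KL} concerns bandlimited images.

Faster decay is known when one quantizes linear measurements of a sparse signal rather than its entries. With sub-Gaussian measurements, $\Sigma\Delta$ quantization is root-exponentially accurate \cite{SWY}. With Gaussian measurements and adaptively computed thresholds the accuracy is exponential \cite{BFNPW}. G\"unt\"urk and Li \cite{GL} obtain exponential accuracy for separated spikes from Fourier measurements. In these settings every unknown influences many samples. In ours, an isolated pixel influences only one.

\subsection{Contribution}
The bound \eqref{eq:LW} does not improve as the redundancy $P/s$ grows. Our main result, Theorem \ref{thm:main}, replaces it by
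\begin{equation}\label{eq:new}
\|\hat X-X\|_F\le C\sqrt s\,\delta\;2^{-c\,dP/s},\qquad N\le s\ll P,
\end{equation}
for every bit-depth $d\ge1$, under a weaker sparsity assumption and again without separation. For an image whose edges are curves of total length $O(N)$, the error drops from $O(\sqrt N)$ to $O(2^{-cN})$.

The bound \eqref{eq:new} holds with high probability over the order in which the pixels are read. Some change of the encoder is unavoidable, because \eqref{eq:LW} is sharp for all online encoders with a fixed reading order and $O(s)$ extra bits. This and the optimality of \eqref{eq:new} are shown in Proposition \ref{pro:opt}. Theorem \ref{thm:safe} shows that the deterministic guarantee of \cite{LW} can be kept alongside the exponential one. Theorem \ref{thm:sep} improves the bound for separated jumps using the original encoder.

The proof rests on two new ingredients. The first is a random reading order that scatters the jumps and at the same time turns the image gradient into an invertible, time-invariant filter, which commutes with noise shaping. The second is a linear program that recovers one entry of the gradient, with an error governed only by the true positions of the nearby jumps.

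Several tools are borrowed. The feedback filter is G\"unt\"urk's \cite{G}. Wang \cite{W} randomly permuted Fourier samples before $\Sigma\Delta$ quantization. Breaking up clusters by a permutation is familiar from interleaving in coding theory and from sparse Fourier algorithms \cite{HIKP}. The linear program is a regularized form of Prony's annihilating filter method \cite{VMB,DVB}, and its analysis is in the spirit of the Berlekamp--Welch decoder \cite{WB}. The total variation step and its analysis come from \cite{LW}.

The results are asymptotic. We have not optimized the constants, which are far from practical, and we report no experiments. The exponential gain is proved for exactly sparse gradients.

\section{Proposed Method}
The workflow has three stages:
\begin{itemize}
\item read-out: cut the image into segments, shift each at random, and interleave them;
\item quantization: pass the resulting sequence through one $\Sigma\Delta$ quantizer;
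\item reconstruction: estimate the gradient entry by entry, then integrate.
\end{itemize}

\subsection{The encoders}\label{sec:enc}
Let $\beta=1$ for piecewise constant images and $\beta=2$ for piecewise linear ones. Let $c_0>0$ be a sufficiently small absolute constant. Fix an integer $s$ with $N\le s\le c_0P/200$, and put
\[
\ell=\lfloor P/s\rfloor,\qquad n=\lceil P/\ell\rceil,\qquad P'=n\ell,\qquad r=\lfloor c_0\ell\rfloor .
\]
Then
\begin{equation}\label{eq:par}
\ell\le N\le s\le n\le3s,\qquad r\ge100,\qquad \frac{c_0P}{4s}\le\frac{c_0\ell}2\le r\le c_0\ell .
\end{equation}

\noindent\textbf{Read-out.} List the numbers $X_{ij}-\frac12$ row after row, append $P'-P$ zeros, and cut the list into segments $x^{(0)},\dots,x^{(n-1)}$ of length $\ell$. Index each segment by $0,\dots,\ell-1$ and extend it to $\Z$ by $x^{(i)}_{a+\ell}=-x^{(i)}_a$. Draw a uniform permutation $\pi$ of $\{0,\dots,n-1\}$ and uniform shifts $\tau_0,\dots,\tau_{n-1}\in\{0,\dots,\ell-1\}$, all independently. They do not depend on the image and are known to the decoder. Define
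\begin{equation}\label{eq:scan}
\bar y_{an+i}=x^{(\pi(i))}_{a+\tau_{\pi(i)}},\qquad a\in\Z,\quad 0\le i<n .
\end{equation}
This sequence is \emph{antiperiodic}: $\bar y_{t+P'}=-\bar y_t$. The input to the quantizer is $y=\bar y\,\one_{[0,P')}$. It contains each centered pixel exactly once, with a known sign.

\medskip\noindent\textbf{Quantization.} Let $\delta=2^{3-d}$ and $\mathcal A=\{\pm\frac12\delta,\pm\frac32\delta,\dots,\pm\frac{2^d-1}2\delta\}$. Following \cite{G}, define
\[
F(z)=1-\sum_{j=0}^{r-1}\alpha_jz^{k_j},\qquad k_j=1+25j^2,\qquad
\alpha_j=\prod_{\substack{0\le i<r\\ i\ne j}}\frac{k_i}{k_i-k_j}.
\]
We use two encoders.
\begin{itemize}
\item Encoder 1 (any $d\ge1$): $m=\lceil d/2\rceil$ and $H(z)=F(z)^m$.
\item Encoder 2 ($d\ge2\beta$): $m=1$ and $H(z)=(1-z^n)^\beta F(z)$.
\end{itemize}
In both cases set
\[
R=mr,\qquad W=1200r,\qquad T=2RW,\qquad L=3RW=3600Rr .
\]
Run \eqref{eq:sd} for $0\le t<P'+T$, and put $q_t=v_t=0$ at all other times. The number of symbols is
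\begin{equation}\label{eq:budget}
P'+T\le P+\ell+2400\,mc_0^2\ell^2\le P+m(P/s)^2 .
\end{equation}
The last $T$ steps have zero input. They play the role of the extra boundary bits in \cite[Theorem 3.7]{LW}.

\subsection{Stability of the quantizers}
The bounds on $F$ below are due to G\"unt\"urk \cite{G}. We prove them to fix the constants.

\begin{proposition}\label{pro:stable}
For both encoders $\|v\|_\infty\le\delta/2$. Moreover, $\|F\|_1\le9/4$, and $H*v=D^Ru$ for a finitely supported $u$ with $\|u\|_\infty\le2(100r)^R\delta$.
\end{proposition}

\begin{proof}
Let $\Pi=\prod_{i\ge1}(1+\frac1{25i^2})\le e^{\pi^2/150}$. Then $|\alpha_0|\le\Pi$, and for $j\ge1$,
\[
|\alpha_j|\le\frac{\Pi}{25j^2}\prod_{\substack{1\le i<r\\ i\ne j}}\frac{i^2}{|i^2-j^2|}
=\frac{\Pi}{25j^2}\cdot\frac{2\,((r-1)!)^2}{(r-1-j)!\,(r-1+j)!}\le\frac{2\Pi}{25j^2}.
\]
Hence $\sum_j|\alpha_j|\le\Pi(1+\pi^2/75)\le5/4$, and $\|F\|_1\le9/4$.

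Taylor's formula at $z=1$ reads
\[
z^k=\sum_{b<r}\binom kb(z-1)^b+(z-1)^rG_k(z),\qquad G_k(z)=\sum_{t=0}^{k-r}\binom{k-1-t}{r-1}z^t,
\]
and $\|G_k\|_1=\binom kr$. The $\alpha_j$ are the Lagrange weights for extrapolation to $0$ from the nodes $k_j$. So $\sum_j\alpha_j\binom{k_j}b$ is $1$ for $b=0$ and $0$ for $0<b<r$. It follows that $F=(1-z)^rG$ with
\[
\|G\|_1\le\frac54\binom{25r^2}{r}\le\frac54(25er)^r\le(100r)^r .
\]
Thus $H=(1-z)^R\Gamma$ with $\|\Gamma\|_1\le4(100r)^R$, and we take $u=\Gamma*v$.

It remains to bound $v$. We have $\|H\|_1\le(9/4)^{\lceil d/2\rceil}$ for Encoder 1 and $\|H\|_1\le2^\beta\cdot\frac94$ for Encoder 2. In both cases $\sum_j|h_j|=\|H\|_1-1\le\frac78\,2^d$. If all earlier states are bounded by $\delta/2$, the argument of $Q_{\mathcal A}$ has modulus at most $\frac12+\frac72=2^{d-1}\delta$. It is then within $\delta/2$ of $\mathcal A$, so $|v_t|\le\delta/2$ by induction.
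\end{proof}

\subsection{Notation and Assumptions}
The letters $c,C$ denote positive absolute constants, and $C_r$ may depend on $r$. The number of nonzero entries of an array $Z$ is $\|Z\|_0$, and $\sigma_k(Z)$ is the sum of the moduli of all but its $k$ largest entries. On $\mathbb R^N$, $D$ is the difference matrix with zero initial value and $D_1$ is its circulant version. We write $\partial^\beta X$ for the $N\times(N-\beta)$ array of $\beta$th differences along the rows of $X$.

\begin{Assumption}[Sparsity condition]\label{as:sparse}
$X\in[0,1]^{N\times N}$ and $\|\partial^\beta X\|_0\le s$.
\end{Assumption}

This follows from the two-dimensional condition $\|(D^\beta)^TX\|_0+\|XD^\beta\|_0\le s$ of \cite{LW}. Up to transposition, it also follows from their row-wise or column-wise condition, with $s$ counting the jumps of the whole image. The last columns of $XD^\beta$ and $X$ coincide, so in their way of counting $s\ge N$ is automatic unless that column contains a zero.

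\begin{Assumption}[Minimum separation condition \cite{LW}]\label{as:sep}
$X\in[0,1]^{N\times N}$, and for each column $x$ the nonzero entries of $D_1^\beta x$ are at cyclic distance at least $2N/M$ from one another. Here $2\le M\le N$.
\end{Assumption}

For a sequence $f$ let $(\nabla f)_t=f_t-f_{t-n}$. By telescoping, $\nabla$ is invertible on antiperiodic sequences, with
\begin{equation}\label{eq:inv}
(\nabla^{-1}f)_t=\frac12\sum_{a=0}^{\ell-1}f_{t-an}.
\end{equation}
Set $g=\nabla^\beta\bar y$, and call $t$ a \emph{spike} if $g_t\ne0$. By \eqref{eq:scan},
\begin{equation}\label{eq:g}
g_{an+i}=\big(D^\beta x^{(\pi(i))}\big)_{a+\tau_{\pi(i)}} .
\end{equation}
Among $g_0,\dots,g_{P'-1}$, at most $\beta n$ differences straddle the end of a segment and at most $\beta N$ straddle the end of a row. This gives the following fact, valid for every image.
\begin{itemize}
\item[(G)] With at most $4n$ exceptions, each of $g_0,\dots,g_{P'-1}$ is zero or is, up to sign, an entry of $\partial^\beta X$, and no entry is used twice.
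\end{itemize}

\subsection{The decoder and the error bounds}\label{sec:dec}
Let $\kappa$ be the uniform probability vector on $\{-W,\dots,W\}$, and let $K$ be its $R$-fold convolution. Define a window and a cutoff by
\[
w=K*\one_{[-RW,RW]},\qquad \chi=K*\one_{(-\infty,P'+RW)} .
\]
Then $w_0=1$ and $w_j=0$ for $|j|>T$. Also $\chi_t=1$ for $t<P'$ and $\chi_t=0$ for $t\ge P'+T$. Since $\|D\kappa\|_1\le1/W$,
\begin{equation}\label{eq:smooth}
\|D^aw\|_\infty\le W^{-a},\qquad\|D^a\chi\|_\infty\le W^{-a},\qquad0\le a\le R .
\end{equation}
Put $\eta=8(2L+1)^2\,4^{-R}\delta$. The decoder has the following steps.
\begin{enumerate}
\item Form $\bar q_t=\sum_{k\in\Z}(-1)^k(\chi q)_{t+kP'}$. For $0\le t<P'$, compute the local moments
\[
\mu_b(t)=\sum_jw_j\,(j/L)^b\,(\nabla^\beta\bar q)_{t+j},\qquad0\le b\le2R,
\]
and the symmetric matrix $\mathcal H_t=(\mu_{a+b}(t))_{a,b=0}^R$.
\item For each such $t$, solve the linear program
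\begin{equation}\label{eq:LP}
\hat\psi\in\argmin_{\psi\in\mathbb R^{R+1},\ \psi_0=1}J(\psi),\qquad
J(\psi)=\max_{1\le a\le R}|(\mathcal H_t\psi)_a|+\eta\|\psi\|_1,
\end{equation}
and set $\hat g_t=(\mathcal H_t\hat\psi)_0$. Extend $\hat g$ antiperiodically.
\item For $0\le t<P'$, let $\tilde y_t$ be the point nearest to $(\nabla^{-\beta}\hat g)_t$ in the interval with center $q_t$ and radius $\|H\|_1\delta/2$. For Encoder 1, set $\hat y=\tilde y$.
\item For Encoder 2, let $A$ be the $P'\times P'$ lower triangular Toeplitz matrix of $(1-z^n)^\beta$. With $q$ restricted to $[0,P')$, solve
\begin{equation}\label{eq:TV}
y^\circ\in\argmin_{y'}\|A^Ty'\|_1\quad\text{subject to}\quad\|A^{-1}(y'-q)\|_\infty\le9\delta/8 .
\end{equation}
Let $\hat y$ be the projection of $\tilde y$ onto the Euclidean ball with center $y^\circ$ and radius $34\sqrt n\,\delta$.
\end{enumerate}
Undoing the read-out turns $\hat y$ into $\hat X$, and $\|\hat X-X\|_F\le\|\hat y-y\|_2$. The running time is polynomial in $P$ and $d$.

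Section \ref{sec:main} shows that the error is at most $C\sqrt s\,\delta\,2^{-cmP/s}$. The next proposition, proved in the appendix, gives the corresponding lower bounds.

\begin{proposition}\label{pro:opt}
Let $6\le s\le P$ and consider an arbitrary decoder.
\begin{enumerate}
\item[(a)] Suppose the encoder outputs $B$ bits, possibly using randomness shared with the decoder. Then for some $X$ satisfying Assumption \ref{as:sparse}, the error is at least $\frac1{35}\sqrt s\,2^{-12B/s}$ with probability at least $1/2$.
\item[(b)] Suppose the encoder is deterministic, reads the pixels in a fixed order, emits $d$ bits after each pixel, and emits $B_0$ more bits at the end. Then for some such $X$ the error is at least $\frac1{35}\sqrt s\,2^{-d}\,2^{-12B_0/s}$.
\end{enumerate}
\end{proposition}

\section{Main theorems and their proofs}\label{sec:main}
\subsection{Images without a separation condition}

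\begin{theorem}\label{thm:main}
There are absolute constants $c_0,c,C>0$ with the following property. Let $\beta\in\{1,2\}$ and $N\le s\le c_0P/200$, and let $X$ satisfy Assumption \ref{as:sparse}. Use Encoder 1 (with $m=\lceil d/2\rceil$) or Encoder 2 (with $m=1$), and the decoder of Section \ref{sec:dec}. Then
\begin{equation}\label{eq:main}
\|\hat X-X\|_F\le C\sqrt s\,\delta\;2^{-cmP/s}
\end{equation}
with probability at least $1-2^{-cmP/s}-e^{-10s^2/P}$ over $(\pi,\tau)$. If $s^3\ge mP^2$, the right side of \eqref{eq:main} also bounds $(\E\|\hat X-X\|_F^2)^{1/2}$.
\end{theorem}

\begin{remark}
For fixed $d$, the encoders use $O(P)$ bits by \eqref{eq:budget}. Proposition \ref{pro:opt}(a) then shows that the order $P/s$ of the exponent is optimal throughout the range of the theorem. If $s^2\ge dP$, Encoder 1 uses at most $2dP$ bits, so the dependence of its exponent on $d$ is optimal too. For fixed $d$ and $s\ge P^{2/3}$ there are only $O(s)$ extra bits. By part (b), no online encoder with a fixed order and that allowance improves \eqref{eq:LW} by more than a constant factor.
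\end{remark}

\begin{remark}
The term $e^{-10s^2/P}$ never exceeds $e^{-10}$, and it is at most $N^{-10}$ once $s\ge N\sqrt{\ln N}$. Images with fewer than $N$ jumps are covered by taking $s=N$, which gives the error $C\delta\,2^{-cmN}$. We do not claim optimality for them.
\end{remark}

With Encoder 2, an unlucky read-out or an inexact model still leaves a bound of the form \cite[Theorem 3.6]{LW}.

\begin{theorem}\label{thm:safe}
For Encoder 2, every $X\in[0,1]^{N\times N}$, every $(\pi,\tau)$ and every integer $k\ge s$,
\[
\|\hat X-X\|_F\le C\Big(\sqrt k\,\delta+\sqrt{\sigma_k(\partial^\beta X)\,\delta}\Big).
\]
If Assumption \ref{as:sparse} holds, then also $\|\hat y-y\|_2\le\|\tilde y-y\|_2$.
\end{theorem}

\subsubsection{Proof of Theorem \ref{thm:main} and Theorem \ref{thm:safe}}
We first show that the decoder knows the local moments of $g$ to exponential accuracy.

\begin{lemma}\label{lem:mom}
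For $0\le t<P'$ and $0\le b\le2R$,
\[
\Big|\mu_b(t)-\sum_jw_j(j/L)^bg_{t+j}\Big|\le\eta .
\]
\end{lemma}

\begin{proof}
Fix $t'\in\Z$ and let $\phi_j=\chi_{t'+j}\,w_j\,(j/L)^b$. The difference $(D^R\phi)_j$ vanishes unless $[j-R,j]$ meets $[-T,T]$, and in that case $[j-R,j]\subset[-L,L]$. On $[-L,L]$ the $a$th derivative of $\xi\mapsto(\xi/L)^b$ is at most $(b/L)^a\le W^{-a}$ in modulus, and hence so are its $a$th differences. By \eqref{eq:smooth} and the Leibniz rule for differences,
\[
\|D^R\phi\|_1\le(2L+1)(3/W)^R .
\]
We have $\chi(y-q)=\chi D^Ru$ on all of $\Z$. Summation by parts and Proposition \ref{pro:stable} give
\begin{equation}\label{eq:one}
\Big|\sum_jw_j(j/L)^b\big(\chi(y-q)\big)_{t'+j}\Big|\le\|D^R\phi\|_1\|u\|_\infty\le2(2L+1)\,4^{-R}\delta,
\end{equation}
because $300r/W=1/4$.

Since $\chi y=y$, we have $(\bar y-\bar q)_t=\sum_k(-1)^k(\chi(y-q))_{t+kP'}$. The left side of \eqref{eq:one} is zero unless $-T\le t'<P'+2T$. This range contains at most $1+3T=2L+1$ points of any residue class modulo $P'$. Therefore, for every $t\in\Z$,
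\[
\Big|\sum_jw_j(j/L)^b(\bar y-\bar q)_{t+j}\Big|\le\eta/4 .
\]
Finally, $\nabla^\beta$ is a combination of shifts whose coefficients have total modulus at most $4$.
\end{proof}

We measure how crowded the spikes are around $t$ by
\[
\Lambda_t=\prod_{\substack{0<|j|\le L\\ g_{t+j}\ne0}}\frac{2L}{|j|}.
\]
This quantity is $P'$-periodic in $t$. It alone controls the error of \eqref{eq:LP}, whatever the heights and signs of the spikes.

\begin{lemma}\label{lem:prony}
If $\Lambda_t\le2^{R/2}$, then $|\hat g_t-g_t|\le2\eta\Lambda_t^2\le16(2L+1)^2\,2^{-R}\delta$.
\end{lemma}

\begin{proof}
By antiperiodicity we may assume $0\le t<P'$. Let $p(\xi)=\prod(1-L\xi/j)$, with the same range of $j$ as in $\Lambda_t$. Each factor of $\Lambda_t$ is at least $2$, so $\deg p\le R/2$. As a vector in $\mathbb R^{R+1}$, $p$ satisfies $p_0=1$ and $\|p\|_1\le\prod(1+L/|j|)\le\Lambda_t$. For $0\le a\le R$, only the term $j=0$ survives in
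\[
\sum_jw_j(j/L)^a\,p(j/L)\,g_{t+j}=g_t\one_{a=0}.
\]
Lemma \ref{lem:mom} therefore gives $|(\mathcal H_tp)_a-g_t\one_{a=0}|\le\eta\|p\|_1$. In particular $J(\hat\psi)\le J(p)\le2\eta\|p\|_1$. Since $\hat\psi_0=p_0=1$,
\[
|\hat\psi^T\mathcal H_tp-g_t|\le\eta\|p\|_1\|\hat\psi\|_1,\qquad
|p^T\mathcal H_t\hat\psi-\hat g_t|\le\|p\|_1\max_{1\le a\le R}|(\mathcal H_t\hat\psi)_a| .
\]
The two bilinear expressions are equal because $\mathcal H_t$ is symmetric. Hence
\[
|\hat g_t-g_t|\le\|p\|_1J(\hat\psi)\le2\eta\|p\|_1^2 .\qedhere
\]
\end{proof}

Next we show that the random read-out makes $\Lambda_t$ small. Write $\Lambda_t=\Lambda_t'\Lambda_t''$, where $\Lambda_t'$ collects the factors with $|j|<n/2$ and $\Lambda_t''$ collects the rest.

\begin{lemma}\label{lem:random}
Let $X$ satisfy Assumption \ref{as:sparse}. If $c_0$ is small enough, then:
\begin{enumerate}
\item[(a)] $\Prob(\Lambda_t'>2^{R/4})\le2^{-R/10}$ for each $t$;
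\item[(b)] there is an event $\mathcal E$ with $\Prob(\mathcal E^c)\le e^{-10s^2/P}$ on which $\Lambda_t''\le2^{R/4}$ for all $t$. If $s^3\ge mP^2$, one may take $\mathcal E$ to be the sure event.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_i\subset\Z/\ell\Z$ be the support of $D^\beta x^{(i)}$, and let $\rho_i=|S_i|/\ell$. By (G), $\sum_i|S_i|\le s+4n\le5n$, so the mean of the $\rho_i$ is at most $5/\ell$. By \eqref{eq:par},
\begin{equation}\label{eq:Ll}
L/\ell\le3600\,c_0R,\qquad\ell\le2R/c_0 .
\end{equation}

(a) Consider $k$ times with distinct residues $i_1,\dots,i_k$ modulo $n$. Given $\pi$, formula \eqref{eq:g} shows that they are spikes independently, with probabilities $\rho_{\pi(i_1)},\dots,\rho_{\pi(i_k)}$. Average over $\pi$ and apply Maclaurin's inequality. The probability that all $k$ are spikes is
\[
\binom nk^{-1}\sum_{|I|=k}\ \prod_{i\in I}\rho_i\le\Big(\frac1n\sum_i\rho_i\Big)^k\le(5/\ell)^k .
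\]
The times $t+j$ with $|j|<n/2$ have distinct residues. Put $f_j=(2L/|j|)^{1/2}$, so that $\sum_{0<|j|\le L}f_j\le6L$. Expanding the product over $0<|j|\le L$, $|j|<n/2$, we find
\[
\E(\Lambda_t')^{1/2}\le\E\prod_j\big(1+f_j\one_{g_{t+j}\ne0}\big)\le\prod_j(1+5f_j/\ell)\le e^{30L/\ell}.
\]
Markov's inequality bounds the probability in (a) by $2^{-R/8}e^{30L/\ell}$. By \eqref{eq:Ll} this is at most $2^{-R/10}$ for small $c_0$.

(b) Let $\theta=n/\ell\ge s^2/P$. The number of spikes in the block $\{an,\dots,an+n-1\}$ is
\[
Z_a=\sum_i\one_{a+\tau_i\in S_i}.
\]
It is $\ell$-periodic in $a$. By independence, $\E e^{Z_a}\le\exp((e-1)\sum_i\rho_i)\le e^{9\theta}$. So the event
\[
\mathcal E=\Big\{\sum_{a=0}^{\ell-1}e^{Z_a}\le\ell e^{19\theta}\Big\}
\]
fails with probability at most $e^{-10\theta}$.

On $\mathcal E$, the sum of $e^{Z_a}$ over any $k$ consecutive blocks is at most $(k+\ell)e^{19\theta}$. By Jensen's inequality and $\ln(1+x)\le4x^{1/4}$, the number of spikes in these blocks is at most
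\[
k\big(19\theta+\ln(1+\ell/k)\big)\le19\theta k+4k^{3/4}\ell^{1/4}.
\]
For $\xi\ge n/2$, the interval $[t-\xi,t+\xi]$ meets at most $2\xi/n+2\le6\xi/n$ blocks. Since $\ell\le n$, the number $\nu(\xi)$ of spikes in it satisfies
\[
\nu(\xi)\le114\,\xi/\ell+4(6\xi/\ell)^{3/4}\ell^{1/4}.
\]
Writing $\ln(2L/|j|)=\int_{|j|}^{2L}d\xi/\xi$ and using \eqref{eq:Ll}, we obtain
\[
\ln\Lambda_t''\le\int_0^{2L}\one_{\xi\ge n/2}\,\nu(\xi)\,\frac{d\xi}\xi
\le228\frac L\ell+\frac{16}3\Big(\frac{12L}\ell\Big)^{3/4}\ell^{1/4}
\le C(c_0+c_0^{1/2})R,
\]
where $C$ does not depend on $c_0$. For small $c_0$ this is at most $\frac R4\ln2$.

If $s^3\ge mP^2$, then $L\le3600c_0^2\,mP^2/s^2\le3600c_0^2s<n/2$. In that case $\Lambda_t''$ is an empty product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:safe}]
We apply the duality argument of \cite{LW}. On $[0,P')$ we have $y-q=A(F*v)$ and $\|F*v\|_\infty\le9\delta/8$, so $y$ is feasible in \eqref{eq:TV}. Hence $f=y^\circ-y$ satisfies
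\[
\|A^{-1}f\|_\infty\le9\delta/4,\qquad\|A^Tf\|_\infty=\|A^TA\,A^{-1}f\|_\infty\le36\delta .
\]
For $0\le t<P'-\beta n$ we have $(A^Ty)_t=(-1)^\beta g_{t+\beta n}$. By (G), there is a set $S$ with $|S|\le k+6n$ and $\|(A^Ty)_{S^c}\|_1\le\sigma:=\sigma_k(\partial^\beta X)$. The inequality $\|A^Ty+A^Tf\|_1\le\|A^Ty\|_1$ gives $\|(A^Tf)_{S^c}\|_1\le\|(A^Tf)_S\|_1+2\sigma$. Therefore
\[
\|f\|_2^2=\langle A^Tf,A^{-1}f\rangle\le\frac{9\delta}4\big(72|S|\delta+2\sigma\big)\le162(k+6n)\delta^2+\frac92\sigma\delta .
\]
The first claim follows, because $\|\hat y-y^\circ\|_2\le34\sqrt n\,\delta$ and $n\le3s\le3k$.

Under Assumption \ref{as:sparse}, take $k=s\le n$. Then $\sigma=0$ and $\|f\|_2^2\le1134\,n\delta^2<(34\sqrt n\,\delta)^2$. The ball in Step 4 thus contains $y$, and projecting onto it cannot increase the distance to $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For both encoders, $\|\hat X-X\|_F\le\|\tilde y-y\|_2$. Fix $0\le t<P'$. The interval in Step 3 contains $y_t$. So that step does not increase the error, and we always have
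\[
|\tilde y_t-y_t|\le\|H\|_1\delta\le4(9/4)^m\delta\le4\cdot2^{R/80}\delta,
\]
where the last inequality uses $R\ge100m$.

Let $\mathcal B_t$ be the event that $\Lambda'_{t'}>2^{R/4}$ for some $t'\equiv t\pmod n$. There are $\ell$ such times modulo $P'$, so $\Prob(\mathcal B_t)\le\ell\,2^{-R/10}$ by Lemma \ref{lem:random}(a). On $\mathcal E\setminus\mathcal B_t$, Lemma \ref{lem:prony} applies at all these times. As $\bar y=\nabla^{-\beta}g$, formula \eqref{eq:inv} gives
\[
|\tilde y_t-y_t|\le\ell^2\max_{t'\equiv t\ (\mathrm{mod}\ n)}|\hat g_{t'}-g_{t'}|\le16\,\ell^2(2L+1)^2\,2^{-R}\delta .
\]
Summing over $t$, we get
\[
\E\big[\one_{\mathcal E}\|\hat X-X\|_F^2\big]
\le P'\delta^2\Big(256\,\ell^4(2L+1)^4\,4^{-R}+16\,\ell\,2^{-3R/40}\Big).
\]
Now $P'\le3s\ell$, $\ell\le2R/c_0$ and $L\le3600R^2$. The powers of $R$ are absorbed by the exponentials, and
\begin{equation}\label{eq:mse}
\E\big[\one_{\mathcal E}\|\hat X-X\|_F^2\big]\le Cs\,\delta^2\,2^{-R/20}.
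\end{equation}
By Markov's inequality, $\|\hat X-X\|_F^2\le Cs\,\delta^2\,2^{-R/40}$ outside an event of probability at most $2^{-R/40}+\Prob(\mathcal E^c)$. Since $R\ge c_0mP/(4s)$, this proves \eqref{eq:main} with $c=c_0/320$. If $s^3\ge mP^2$, then $\mathcal E$ is the sure event and \eqref{eq:mse} gives the bound in expectation.
\end{proof}

\subsection{Images with separated jumps}
In this section we keep the column-by-column encoder of \cite[Theorem 3.7]{LW}. The order $r\ge2$ is now fixed, and $\delta$ is the step size of that encoder. We use only the following property. If $q$ is the quantization of a column $x$, then $x$ belongs to the polytope
\[
\mathcal K(q)=\Big\{x':\ \|D^{-r}(x'-q)\|_\infty\le\delta/2,\ \
\|(D^{-r}(x'-q))_{N-r+1:N}\|_\infty\le(2N)^{-r}\delta\Big\}.
\]
Let $\lambda=\lfloor N/M\rfloor$, and let $I_t$ be the arc $\{t-\lambda+1,\dots,t+\lambda-1\}$ modulo $N$. For each $t$, the decoder finds some $x'\in\mathcal K(q)$ such that $D_1^\beta x'$ has at most one nonzero entry in $I_t$, and sets $\hat x_t=x'_t$. This takes at most $2\lambda-1$ linear feasibility problems. Under Assumption \ref{as:sep} a solution exists, namely $x$.

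\begin{theorem}\label{thm:sep}
Under Assumption \ref{as:sep} with $\beta\in\{1,2\}$, every column satisfies
\[
\|\hat x-x\|_\infty\le C_r\,(M/N)^{r+\beta-2}\,\delta .
\]
\end{theorem}

\begin{remark}
At full resolution, \cite[Theorem 3.7]{LW} gives $C_rM^{r+\beta-2}N^{2-r}\delta$, which is larger by a factor of $N^\beta$. The resulting bound on $\|\hat X-X\|_F$ improves by the same factor.
\end{remark}

\subsubsection{Proof of Theorem \ref{thm:sep}}
\begin{proof}
Fix $t$, and let $f=x'-x$ for the vector $x'$ chosen at $t$. Then $f=D^ru$, where $\|u\|_\infty\le\delta$ and the last $r$ entries of $u$ have modulus at most $2(2N)^{-r}\delta$. Since $\|f\|_\infty\le2^r\delta$, we may assume that $\lambda$ exceeds a large constant depending on $r$.

Write $u=u'+u''$, where $u''$ keeps the last $r$ entries. Then $D^ru'=D_1^ru'$ and $\|D^ru''\|_1\le2rN^{-r}\delta$. Fix a smooth function with values in $[0,1]$ that is supported in $(-1,1)$ and equals $1$ on $[-\frac12,\frac12]$. By a \emph{bump} we mean the vector $\phi$ of its samples after it is rescaled to an arc of length between $\lambda/20$ and $2\lambda$. Every bump satisfies
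\begin{equation}\label{eq:bump}
|\langle\phi,f\rangle|\le\delta\|(D_1^T)^r\phi\|_1+2rN^{-r}\delta\le C_r\lambda^{1-r}\delta .
\end{equation}

The vector $D_1^\beta f$ has at most two nonzero entries in $I_t$. So $I_t$ is a union of at most three consecutive arcs, on each of which $f$ is a polynomial of degree less than $\beta$. The arcs are disjoint if $\beta=1$, and neighboring arcs share an endpoint if $\beta=2$.

Call an arc \emph{long} if its length is at least $\lambda/3$. On a long arc, $|f|$ attains its maximum at an endpoint. On the quarter of the arc next to that endpoint, $f$ keeps its sign and at least half of this modulus. Applying \eqref{eq:bump} to the bump on that quarter gives
\begin{equation}\label{eq:long}
|f|\le C_r\lambda^{-r}\delta\quad\text{on every long arc.}
\end{equation}

If $t$ lies in a long arc, we are done. Otherwise it lies in the middle one of three arcs, and the other two are long. If $\beta=2$, then $f$ is affine on the middle arc and \eqref{eq:long} holds at both of its endpoints, so $|f_t|\le C_r\lambda^{-r}\delta$. If $\beta=1$, then $f$ is constant on the middle arc. Take the bump on $I_t$, for which $\phi\ge0$ and $\phi_t=1$. By \eqref{eq:bump} and \eqref{eq:long},
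\[
|f_t|\le|\langle\phi,f\rangle|+2\lambda\cdot C_r\lambda^{-r}\delta\le C_r\lambda^{1-r}\delta .
\]
In all cases $|\hat x_t-x_t|\le C_r\lambda^{2-r-\beta}\delta$, and $\lambda\ge N/(2M)$.
\end{proof}

\section{Appendix}
\subsection{Proof of Proposition \ref{pro:opt}}
\begin{proof}
We use the standard volume argument. Let $k=\lfloor s/6\rfloor\ge s/12$. Choose $k$ pixels, let them range over $[0,1]^k$, and set all other pixels to zero. A pixel enters at most three differences in each direction. So these images satisfy Assumption \ref{as:sparse}, and even the two-dimensional condition of \cite{LW}.

Put $\varepsilon=\frac1{10}\sqrt k\,2^{-B/k}$. A ball of radius $\varepsilon$ in $\mathbb R^k$ has volume at most $(2\pi e\,\varepsilon^2/k)^{k/2}\le2^{-B-1}$. For each value of the shared randomness the decoder has at most $2^B$ outputs, so the error exceeds $\varepsilon$ on at least half of the cube. By Fubini's theorem, some point of the cube has error above $\varepsilon$ with probability at least $1/2$. This proves (a).

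For (b), choose the $k$ pixels that are read last. The symbols emitted before them are the same for the whole cube, so at most $2^{dk+B_0}$ codewords occur. The same argument applies with $B=dk+B_0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BFNPW} R. Baraniuk, S. Foucart, D. Needell, Y. Plan and M. Wootters. Exponential decay of reconstruction error from binary measurements of sparse signals. \emph{IEEE Trans. Inform. Theory} 63, 2017.
\bibitem{DD} I. Daubechies and R. DeVore. Approximating a bandlimited function using very coarsely quantized data: a family of stable sigma-delta modulators of arbitrary order. \emph{Ann. of Math.} 158, 2003.
\bibitem{DGK} P. Deift, C. S. G\"unt\"urk and F. Krahmer. An optimal family of exponentially accurate one-bit sigma-delta quantization schemes. \emph{Comm. Pure Appl. Math.} 64, 2011.
\bibitem{DVB} P. L. Dragotti, M. Vetterli and T. Blu. Sampling moments and reconstructing signals of finite rate of innovation: Shannon meets Strang--Fix. \emph{IEEE Trans. Signal Process.} 55, 2007.
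\bibitem{G} C. S. G\"unt\"urk. One-bit sigma-delta quantization with exponential accuracy. \emph{Comm. Pure Appl. Math.} 56, 2003.
\bibitem{GL} C. S. G\"unt\"urk and W. Li. Quantization for spectral super-resolution. arXiv:2103.00079, 2021.
\bibitem{HIKP} H. Hassanieh, P. Indyk, D. Katabi and E. Price. Nearly optimal sparse Fourier transform. \emph{Proc. STOC}, 2012.
\bibitem{KL} F. Krahmer and A. Lupoli. Towards digital halftoning on closed manifolds: an error diffusion scheme for the 2D torus based on Sigma-Delta quantization along the rank-one lattice. arXiv:2609.17276, 2026.
\bibitem{KV} F. Krahmer and A. Veselovska. Enhanced digital halftoning via weighted Sigma-Delta modulation. \emph{SIAM J. Imaging Sci.} 16, 2023.
\bibitem{LW} H. Lyu and R. Wang. Sigma Delta quantization for images. \emph{Comm. Pure Appl. Math.} 76, 2023. Theorem numbers refer to arXiv:2005.08487.
\bibitem{SWY} R. Saab, R. Wang and \"O. Y{\i}lmaz. Quantization of compressive samples with stable and robust recovery. \emph{Appl. Comput. Harmon. Anal.} 44, 2018.
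\bibitem{VMB} M. Vetterli, P. Marziliano and T. Blu. Sampling signals with finite rate of innovation. \emph{IEEE Trans. Signal Process.} 50, 2002.
\bibitem{W} R. Wang. Sigma Delta quantization with harmonic frames and partial Fourier ensembles. arXiv:1511.05671, 2015.
\bibitem{WB} L. R. Welch and E. R. Berlekamp. Error correction for algebraic block codes. US Patent 4,633,470, 1986.
\end{thebibliography}
\end{document}
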